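# Circular Signals in Interference Networks: Entropy, Flatness, and Capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a single link with circular noise, replacing the input by its circular analog costs no capacity. We show that in an interference network it costs almost all of the multiplexing gain. Almost every constant $K$-user complex interference channel has $K/2$ degrees of freedom. If the inputs are circular in each block of $n$ symbols, at most $\exp(c\sqrt{\log K\log\log K})=K^{o(1)}$ remain. Here $c$ is an absolute constant, $n$ is arbitrary, and the inputs need not be Gaussian, linearly precoded, or independent across blocks. The same bound holds for all codes on a block-fading channel of any coherence time, provided that each cross phase has a density. The phase uncertainty may be arbitrarily small and the magnitudes may be known exactly. The proof rests on a reverse maximum entropy theorem whose multiplicative constants do not depend on the dimension.

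## 1 Introduction

A complex random vector is circular if its law is unchanged by phase rotations. Circular Gaussian vectors maximize entropy for a given covariance [1]. Tauböck [2] went beyond the Gaussian setting. He introduced the *circular analog* of a vector, its product with an independent uniform phase factor, and used it to show that circular inputs achieve capacity on a wide class of single-user channels.

Networks behave differently. Høst-Madsen and Nosratinia [3] conjectured that a fully connected $K$-user interference channel with constant gains has one degree of freedom. Cadambe and Jafar [4] obtained $K/2$ for varying gains. For constant gains, Cadambe, Jafar and Wang [5] refuted the conjecture with non-circular Gaussian inputs, which achieve $6/5$. Lattice-type inputs achieve $K/2$ for almost all gains [6, 7]. These inputs are neither Gaussian nor circular. This leaves a basic question: can circular inputs also achieve such gains, once the Gaussian assumption is dropped?

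The question is also one of robustness, since a transmitter with a random carrier phase sends a circular analog. Alignment survives uncertainty among finitely many channel states [7, 8]. For continuous uncertainty, Davoodi and Jafar [10] proved the collapse to one degree of freedom conjectured in [9]. Their theorem needs the coefficients of different channel uses to have a bounded joint density. This excludes gains that stay constant over a block, and gains of known magnitude. In partially connected networks, coherence time is known to change the answer [11].

We treat both cases and prove that at most
$$\exp\big(c\sqrt{\log K\,\log\log K}\big)$$
degrees of freedom are achievable, whatever the coherence time. We know of no published bound of order $o(K)$ in this generality. We do not prove that the exact value is one.

The maximum entropy principle bounds the effect of a signal by that of a circular Gaussian signal with the same covariance. Our main tool reverses this bound. If a randomly rotated signal adds little entropy to an independent sum, then, given a little side information, its circular Gaussian counterpart also adds little.

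Several ideas come from elsewhere. We choose side information by penalized minimization, as in the envelope description of strong data processing [12] and in [13]. Section 3 uses pinning by additional observations, for which see [14]. Lemma 4.1 is in the spirit of planiness for Kakeya sets [15] and of Hochman's saturated subspaces [16].

**Notation.** Logarithms are natural. We identify $\mathbb C^n$ with $\mathbb R^N$, $N=2n$, and complex scalars, including the imaginary unit $\mathrm i$, with real $N\times N$ matrices. Covariances are real, $\|\cdot\|$ is the Euclidean or Frobenius norm, $J$ is the Fisher information matrix, and $\psi(G)=\frac12\log\det G$. The letter $c$ denotes absolute constants. The letter $C$ denotes constants that may depend on $n$, $K$, the parameter $w$ below, and the laws of the gains. They never depend on the number of blocks, the power, or the input laws.

**Outline.** Section 2 sets up the framework. Section 3 studies conditional covariances. Section 4 proves the reverse maximum entropy theorem, and Section 5 applies it to interference channels.

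## 2 Framework and Preliminary Results

A *signal* is a random vector $X=(x^1,\dots,x^m)$ with blocks in $\mathbb R^N$. Until Section 5, all signals take finitely many values. If $\Sigma^b=\operatorname{Cov}x^b$, put
$$\Sigma^\circ=\operatorname{diag}\big(\Sigma^b+\mathrm i\,\Sigma^b\,\mathrm i^T\big)_{b\le m}.$$
This is twice the covariance of the blockwise circular analog of $X-\mathbb EX$.

A *label* of $X$ is a random variable $L$ generated from $X$ using fresh randomness. We write $\Sigma_L^b$ and $\Sigma^\circ_L$ for the matrices of the conditional law given $L$. The vectors $z\sim\mathcal N(0,I)$ and $g_G\sim\mathcal N(0,G)$ are independent of everything else.

**Definition 2.1.** A complex random variable is *admissible* if it is bounded, almost surely nonzero, and its phase has a density given its magnitude. An *admissible gain* $a=(a^1,\dots,a^m)$ consists of i.i.d. copies of such a variable. It acts by $aX=(a^bx^b)_b$.

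### 2.1 Flatness

The *deficit* of a signal $V$ relative to $G\succeq0$ is
$$\delta(V;G)=h(V+z+g_G)-h(V+z)=I(g_G;V+z+g_G).$$
It is small when $V+z$ is already flat on the scale of the ellipsoid $G$.

**Lemma 2.2.** For independent $V,V'$,
$$0\le\delta(V+V';G)\le\delta(V;G)\le\psi(I+G),\tag{1}$$
$$\delta(V;G+G')\le\delta(V;G)+\delta(V;G'),\tag{2}$$
$$\delta(V;G)\le\delta(V;G')+\psi(I+G+G')-\psi(I+G'),\tag{3}$$
$$0\le I(V';V+V'+z)-\delta(V;G)+\delta(V+V';G)\le I(V';V'+z+g_G).\tag{4}$$
Conditioning on a label does not decrease the mean deficit.

*Proof.* Data processing gives (1). Next,
$$\delta(V;G)\le\delta(V;G+G')=\delta(V;G')+I(g_G;V+z+g_{G'}+g_G).$$
Deleting $g_{G'}$ from the last term gives (2), and deleting $V$ gives (3). The middle expression in (4) equals $I(V';V+V'+z+g_G)$. The last claim holds because $g_G$ is independent of the label. ∎

### 2.2 Stable Laws

For a law $\nu$ of a signal, let $\gamma^b_\nu$ be the Gaussian law with mean $\mathbb E_\nu x^b$ and covariance $I+\operatorname{Cov}_\nu x^b$.

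**Definition 2.3.** Let $O$ be the output of a channel with input $X\sim\mu$. The law $\mu$ is *$(r,w)$-stable* for this channel if
$$I(L;O)\le I(L;X)/r\quad\text{for every finite label }L,\tag{5}$$
$$\sum_bD(\gamma^b_\nu\|\gamma^b_\mu)\le D(\nu\|\mu)/w\quad\text{for every }\nu\ll\mu.\tag{6}$$

**Lemma 2.4.** Given channels with outputs $O_1,\dots,O_p$, there is a finite label $L$ with
$$I(X;L)\le r\sum_iI(X;O_i)+w\sum_b\psi(I+\Sigma^b)$$
whose conditional laws are $(r,w)$-stable for all $p$ channels.

*Proof.* Minimize
$$I(X;L)+r\sum_iI(X;O_i\mid L)+w\,\mathbb E\sum_b\psi(I+\Sigma^b_L).$$
The minimum is attained, by continuity and Carathéodory's theorem. Comparison with a constant label bounds $I(X;L)$. No conditional law $\mu$ can be profitably split further. Hence, under $\mu$, every finite label $L'$, with conditional laws $\mu_{L'}$, satisfies
$$I(X;L')\ge r\sum_iI(L';O_i)+w\,\mathbb E\sum_bD(\gamma^b_{\mu_{L'}}\|\gamma^b_\mu).$$
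This gives (5). For (6), split $\mu=\varepsilon\nu+(1-\varepsilon)\mu_\varepsilon$. The left side is then $\varepsilon D(\nu\|\mu)+O(\varepsilon^2)$, and we let $\varepsilon\to0$. ∎

**Lemma 2.5.** Under a stable law, every centered vector $y=y(X)$ satisfies $\mathbb E\|\mathbb E[y|O]\|^2\le\mathbb E\|y\|^2/r$. Moreover, $\hat x=(I+\Sigma^b)^{-1/2}(x^b-\mathbb Ex^b)$ satisfies $\mathbb E\|\hat x\|^4\le C$.

*Proof.* For each coordinate $y_l$, apply (5) with $\Pr(L=\pm1|X)=(1\pm\varepsilon y_l)/2$ and compare the terms of order $\varepsilon^2$.

For the second claim, apply (6) to $\mu$ conditioned on $\|\hat x\|^2>\lambda$. Since $s-1-\log s\ge s/2-1$, the left side of (6) is at least $\lambda/4-N$. Thus $\Pr(\|\hat x\|^2>\lambda)\le e^{-w(\lambda/4-N)}$. ∎

## 3 Conditional Covariances of Stable Laws

By Lemma 2.5, the observation $O$ hardly moves the mean of a stable signal. It might still reveal a subspace that contains the signal. The next proposition limits this effect, independently of the dimension.

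From now on, $w\le w_0$ and
$$r=\lceil c_0\log^3(1/w)\rceil,\qquad p=\lceil48\log(1/w)\rceil,$$
where the absolute constants $w_0$ and $c_0$ are fixed in the following proof.

**Proposition 3.1.** Let $X$ be $(r,w)$-stable for $O$. Let $y^b=F^b(x^b-\mathbb Ex^b)\in\mathbb R^{2N}$, where $F^b(I+\Sigma^b)(F^b)^T\preceq I$. Put $d=2mN$ and let $\tau\ge\max\{\mathbb E\|y\|^2,wd\}$. Then every block-diagonal $B=B(O)$ with $0\preceq B\preceq I$ satisfies
$$\sqrt{\mathbb E\operatorname{tr}B\operatorname{Cov}y}\ \le\ \sqrt{\mathbb E\operatorname{tr}B\operatorname{Cov}(y|O)}+\frac{\sqrt\tau}{10}.$$

*Proof.* We construct labels $\tilde X$ that have the same law as $X$ and carry less and less information about it. Write $\tilde y=y(\tilde X)$ and
$$e(\tilde X)=\big(\mathbb E\,\tilde y^TB(O)\tilde y\big)^{1/2}.$$
By Lemma 2.5,
$$e(X)\le\sqrt{\mathbb E\operatorname{tr}B\operatorname{Cov}(y|O)}+\sqrt{\tau/r}.$$

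*Start.* Draw $\tilde X$ from the posterior of $X$ given $y+w\zeta$, where $\zeta$ is standard Gaussian. Then $I(X;\tilde X)\le\tau/(2w^2)$. Also $\mathbb E\|y-\tilde y\|^2\le2w^2d$, so $e(\tilde X)\le e(X)+\sqrt{2w\tau}$.

*One step.* Let $T=\lfloor r/2\rfloor$. Given $\tilde X$, draw $O'_1,\dots,O'_T$ independently from the conditional law of $O$ given $\tilde X$, and draw $\xi=\sqrt s\,\tilde y+\zeta$ with fresh noise. Let $u_t$ and $\Gamma_t$ be the mean and covariance of $\tilde y$ given $(\xi,O'_1,\dots,O'_t)$.

The identity $\frac d{ds}\mathbb E\operatorname{tr}\Gamma_t=-\mathbb E\|\Gamma_t\|^2$ (see [14, 17]) lets us choose $s\in(0,w^4]$ with
$$\frac1T\sum_{t<T}\mathbb E\|\Gamma_t\|^2\le\frac{\tau}{w^4}.\tag{7}$$
For a value $t<T$ to be chosen, draw $\tilde X'$ from the posterior of $\tilde X$ given $(\xi,O'_1,\dots,O'_t)$. Conditional independence and (5) give
$$I(X;\tilde X')\le t\,I(\tilde X;O)+\tfrac12 s\tau\le\tfrac12I(X;\tilde X)+\tfrac12w^4\tau.\tag{8}$$

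Jointly with $(\tilde X,\xi,O'_1,\dots,O'_t)$, the variables $O$ and $O'_{t+1}$ have the same law. With $B'=B(O'_{t+1})$ this gives
$$e(\tilde X')^2=\mathbb E\operatorname{tr}B'(u_tu_t^T+\Gamma_t),\qquad e(\tilde X)^2=\mathbb E\operatorname{tr}B'(u_{t+1}u_{t+1}^T+\Gamma_{t+1}).$$
Put $\Pi_{t,\lambda}=\Gamma_t(\lambda I+\Gamma_t)^{-1}$, so that $\Gamma_t=\int_0^\infty\Pi_{t,\lambda}^2\,d\lambda$. Then $e(\tilde X')$ is the $L^2$ norm of $B'^{1/2}\big(u_t,(\Pi_{t,\lambda})_\lambda\big)$. Compare this with the same vector for $t+1$, truncated to $w^2\le\lambda\le w^{-5}$. The triangle inequality yields $e(\tilde X')\le e(\tilde X)+\epsilon_t$, where
$$\epsilon_t^2=\mathbb E\|u_{t+1}-u_t\|^2+\int_{w^2}^{w^{-5}}\mathbb E\|\Pi_{t+1,\lambda}-\Pi_{t,\lambda}\|^2d\lambda+w^2d+w^5\,\mathbb E\|\Gamma_t\|^2.$$

To bound the integral, let $M_t=\lambda I+\Gamma_t$ and let $\sigma_l$ be the eigenvalues of $M_t^{-1}M_{t+1}$. Diagonalize $\lambda M_t^{-1}$ and $\lambda M_{t+1}^{-1}$ simultaneously by congruence. Their sum is at most $2I$, so
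$$\|\Pi_{t+1,\lambda}-\Pi_{t,\lambda}\|^2\le4\sum_l\Big(\frac{\sigma_l-1}{\sigma_l+1}\Big)^2\le8\sum_l(\sqrt{\sigma_l}-1)^2\le8\sum_l(\sigma_l-1-\log\sigma_l).$$
The conditional mean of $\Gamma_{t+1}$ is at most $\Gamma_t$. Hence the last expression has mean at most $8\,\mathbb E(\log\det M_t-\log\det M_{t+1})$. Summing over $t$ gives at most $8\,\mathbb E\log\det(I+\Gamma_0/\lambda)\le8\tau/\lambda$. Also $\sum_t\mathbb E\|u_{t+1}-u_t\|^2\le\tau$. By (7), we can therefore choose $t<T$ with
$$\epsilon_t^2\le\tau\Big(\frac{1+56\log(1/w)}T+2w\Big).\tag{9}$$

*End.* After $k=\lceil6\log_2(1/w)\rceil$ steps, (8) gives $I(\tilde X;O)\le I(X;\tilde X)\le2w^4\tau$. Let $\tilde\Sigma^b=\operatorname{Cov}(\tilde x^b|O)$, and let $\sigma_l$ now range over the eigenvalues of all the matrices $(I+\Sigma^b)^{-1}(I+\tilde\Sigma^b)$. Applying (6) to the law of $\tilde X$ given $O$ yields $\mathbb E\sum_l(1-\sigma_l)_+^2\le8w^3\tau$. The hypothesis on $F^b$ then gives
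$$\mathbb E\operatorname{tr}B\operatorname{Cov}y-e(\tilde X)^2\le\mathbb E\sum_l(1-\sigma_l)_+\le\sqrt{8dw^3\tau}\le3w\tau.$$
The total loss, divided by $\sqrt\tau$, is at most
$$r^{-1/2}+\sqrt{2w}+k\Big(\frac{1+56\log(1/w)}T+2w\Big)^{1/2}+\sqrt{3w}.$$
This is below $1/10$ when $c_0$ is large enough and $w_0$ is small enough. ∎

## 4 Differential Entropy under Random Rotations

Throughout this section, $\phi$ has the density $\pi(\phi)=1-|\phi|$ on $[-1,1]$.

### 4.1 Rotation Forces Flatness

We first show that, at most scales, a sum is flat in every direction in which its velocity under rotation is still uncertain.

Let $x,\eta\in\mathbb R^N$ be finitely valued and let $\xi$ be side information, with $(x,\eta,\xi)$ independent of $\phi$. Let $s=Q(\phi)x$ for a smooth matrix function $Q$, and put $v=\partial_\phi s$. Let $U_t$ be the sum of $s+\eta$, an independent Gaussian vector, and an independent Brownian motion at time $t$. For $R=1+1/w$, define
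$$\mathcal F_t=\sigma(\phi,\xi,U_t),\qquad\Gamma_t=\operatorname{Cov}(v|\mathcal F_t),\qquad A'_t=t\,J(U_t|\mathcal F_{Rt}).$$
Here $J(U_t|\mathcal F_{Rt})$ is the Fisher matrix of the conditional law, a random matrix.

**Lemma 4.1.** If $\mathbb E[\,\|v\|^4+\|\partial_\phi^2s\|^2\mid\phi\,]\le C$, then for $0<t_0<1$,
$$\int_{t_0}^1\mathbb E\operatorname{tr}(A'_t\Gamma_{Rt})\frac{dt}t\le w\,\mathbb E\|v\|^2\log\frac1{t_0}+C\Big(1+\sqrt{\log\tfrac1{t_0}}\Big).$$

*Proof.* Fix $t$ and condition on $(\phi,\xi)$. The density $f$ of $U_t$ is a finite Gaussian mixture, which justifies the differentiations and integrations by parts below. Put
$$\varrho=-\nabla\log f,\qquad H_t=\nabla\varrho,\qquad u_t=\mathbb E[v|\mathcal F_t].$$
Then $\partial_\phi f=-\operatorname{div}(fu_t)$. The entropy $h(\phi)$ of $f$ satisfies $h'=\mathbb E\,\varrho\cdot v$ and
$$h''=\mathbb E\,v^TH_tv+\mathbb E\,\varrho\cdot\partial^2_\phi s-\mathbb E(\varrho\cdot u_t-\operatorname{div}u_t)^2.$$
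Two integrations by parts show that the last expectation equals $\mathbb E\,u_t^TH_tu_t+\mathbb E\operatorname{tr}\big((\nabla u_t)^2\big)$. Therefore
$$\mathbb E\operatorname{tr}(\Gamma_tH_t)=h''+\mathbb E\operatorname{tr}\big((\nabla u_t)^2\big)-\mathbb E\,\varrho\cdot\partial_\phi^2s.$$
Now average over $\phi$ and $\xi$. Since $\int\pi h''=-\int\pi'h'$ and $\mathbb E[\|\varrho\|^2|\phi,\xi]\le N/t$,
$$t\,\mathbb E\operatorname{tr}(\Gamma_tH_t)\le t\,\mathbb E\|\nabla u_t\|^2+C\sqrt t.\tag{10}$$
Both $f$ and $fu_t$ solve the heat equation, so $\frac d{dt}\mathbb E\|u_t\|^2=-\mathbb E\|\nabla u_t\|^2$. Hence the right side of (10) has integral at most $C$ over $(0,1]$ against $dt/t$.

Bayes' rule gives $A'_t=t\,\mathbb E[H_t|\mathcal F_{Rt}]+wI$. Thus
$$\mathbb E\operatorname{tr}(A'_t\Gamma_{Rt})\le t\,\mathbb E\operatorname{tr}(\Gamma_tH_t)+w\,\mathbb E\|v\|^2+\mathbb E\big[\|tH_t\|\,\|\Gamma_t-\Gamma_{Rt}\|\big].\tag{11}$$
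Let $Z\succeq tI$ be the covariance of the Gaussian part of $U_t$. Then $Z^{1/2}H_tZ^{1/2}$ is $I$ minus the posterior covariance of a standard Gaussian vector. So $\mathbb E\|tH_t\|^4\le C$.

The pair $M_t=(u_t,\mathbb E[vv^T|\mathcal F_t])$ is a reverse martingale, and $\beta(t)=\mathbb E\|M_t\|^2\le C$ is nonincreasing. By Hölder's inequality, the last term of (11) is at most $C\sqrt{\beta(t)-\beta(Rt)}$. Finally, $\int_0^\infty(\beta(t)-\beta(Rt))\,dt/t\le C\log R$, and the Cauchy–Schwarz inequality completes the proof. ∎

### 4.2 A Reverse Maximum Entropy Theorem

**Theorem 4.2.** Let $X,V_1,\dots,V_p$ be independent signals and let $a$ be an independent admissible gain. Put
$$\Lambda_0=mn\log\Big(2+\frac{\mathbb E\|X\|^2+\sum_i\mathbb E\|V_i\|^2}m\Big),$$
$$\Delta=\sum_{i=1}^pI(X;aX+V_i+z\mid a)+cpw\Lambda_0+Cm.$$
Then $X$ has a finite label $L$ with
$$I(X;L)\le r\Delta,\qquad\mathbb E\,\delta(V_1+\dots+V_p;\Sigma^\circ_L)\le\Delta.$$

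*Proof.* *Step 1: a convenient gain.* As $\omega\to0$, the law of $a^be^{\mathrm i\omega\phi}$ tends to that of $a^b$ in total variation, by continuity of translations in $L^1$. So we can couple $a^b$ with a variable $a_0^be^{\mathrm i\omega\phi^b}$, where $0<\omega\le1$ is fixed, $C^{-1}\le|a^b_0|\le C$, and $\phi^b$ is independent of $a^b_0$, so that the two differ with probability at most $w$.

A block on which they differ contributes at most its output entropy minus its noise entropy. The substitution therefore raises each mutual information in $\Delta$ by at most $w\Lambda_0+Cm$. For each $i$, fix a value of $(a_0^b)_b$ at which that information is at most its mean. Call the resulting gain $a_i$, and put
$$O_i=\big((\phi^b)_b,\ a_iX+V_i+z\big).$$
Lemma 2.4, applied to these channels, gives a label with $I(X;L)\le r\Delta$.

Fix one of its conditional laws, and let $X$ have this law. We may center $X$. Put $P_0=2+\mathbb E\|X\|^2/m$. We claim that, for every $i$ and every signal $V$ independent of $(X,V_i)$,
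$$\delta(V+V_i;\Sigma^\circ)\le\tfrac{47}{48}\,\delta(V;\Sigma^\circ)+I(X;O_i)+cw\,mn\log P_0+Cm.\tag{12}$$
Iterate (12), starting from $V=0$, and use (1) and $(47/48)^p\le w$. Averaging over $L$ with Jensen's inequality then gives the theorem. It remains to prove (12).

*Step 2: coordinates.* Consider one block and omit its index. Let $\alpha_1,\alpha_2$ be $\cos\omega\phi$ and $\sin\omega\phi$, normalized in $L^2(\pi)$. They are orthogonal, and
$$\alpha_1^2+\alpha_2^2\le\frac1{\cos^21}+\frac6{\sin^21}<12.$$
Write $\dot a=\partial_\phi a_i=\alpha_1D_1+\alpha_2D_2$. The $D_l$ are nonzero complex constants whose ratio is imaginary. Put
$$G=\sum_{l=1}^2D_l(I+\Sigma)D_l^T,\qquad\Phi=G^{-1/2}\dot a(I+\Sigma)\dot a^TG^{-1/2},\qquad v=G^{-1/2}\dot a\,x.$$
Then
$$\mathbb E\Phi=I,\qquad\Phi\preceq12I,\qquad\Phi=\operatorname{Cov}(v|\phi)+|\dot a|^2G^{-1}.\tag{13}$$
The block-diagonal matrix $G$ and $I+\Sigma^\circ$ are within a factor $C$ of each other. By (3), we may replace $\Sigma^\circ$ by $G$ in (12).

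Multiply all vectors by $G^{-1/2}$. In these coordinates, let $V_{(t)}$ be $V+z$ plus a Brownian motion at time $t$. Let $U_t$ be $a_iX+V_i+z'$ plus another Brownian motion at time $t$, where $z'$ is an independent copy of $z$. Put
$$S_t=V_{(t)}+U_{t/48}.$$
For block $b$, take as side information $\xi$ the phases and the whole paths of $U$ in all other blocks. By Lemma 2.5, the hypothesis of Lemma 4.1 holds in each block.

*Step 3: Fisher information.* Fix $t$, and let $J_{bb}$ denote a diagonal block of $J$. Put
$$W^b=t\,J_{bb}(V_{(t)}),\qquad A^b=t\,J_{bb}(S_t\mid\mathcal F^b_{Rt/48}).$$
The matrix $W^b$ is deterministic. Convolution decreases Fisher information, so
$$0\preceq A^b\preceq W^b\preceq t\big((G^b)^{-1}+tI\big)^{-1},\qquad A^b\preceq48\,A'^{\,b}_{t/48}.\tag{14}$$
In particular $A^b=(W^b)^{1/2}T^b(W^b)^{1/2}$ with $0\preceq T^b\preceq I$.

Apply Proposition 3.1 with $O$ equal to $O_i$ together with the Brownian motion in $U$. This addition does not affect stability. Take $\tau=\sum_b\operatorname{tr}W^b+wd$ and, in each block,
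$$y=\tfrac1{\sqrt2}\big(W^{1/2}G^{-1/2}D_lx\big)_{l=1,2},\qquad B=\tfrac1{12}\,\alpha\alpha^T\otimes T.$$
The hypotheses hold because $W\preceq I$, and $y^TBy=v^TAv/24$. Squaring the conclusion gives
$$\sum_b\mathbb E\operatorname{tr}A^b\operatorname{Cov}(v^b|\phi)\le2\sum_b\mathbb E\operatorname{tr}A^b\operatorname{Cov}(v^b|O)+\frac\tau2.$$
By (14), the first term on the right is at most
$$\epsilon(t):=96\sum_b\mathbb E\operatorname{tr}\big(A'^{\,b}_{t/48}\,\Gamma^b_{Rt/48}\big),$$
and $\operatorname{tr}A^b(G^b)^{-1}\le Nt$. By (13),
$$\mathbb E\operatorname{tr}A^b\le\mathbb E\operatorname{tr}W^b\big(I-\tfrac1{12}\Phi^b\big)+\tfrac1{12}\mathbb E\operatorname{tr}A^b\Phi^b=\tfrac{11}{12}\operatorname{tr}W^b+\tfrac1{12}\mathbb E\operatorname{tr}A^b\Phi^b.$$
Combining these bounds with the convexity of Fisher information,
$$t\,\mathbb E\operatorname{tr}J(S_t|\phi)\le\sum_b\mathbb E\operatorname{tr}A^b\le\tfrac{23}{24}\,t\operatorname{tr}J(V_{(t)})+wd+\epsilon(t)+Cmt.\tag{15}$$

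*Step 4: integration.* By de Bruijn's identity,
$$h(S_1|\phi)-h(S_0|\phi)=\frac{49}{96}\int_0^1\mathbb E\operatorname{tr}J(S_t|\phi)\,dt,\qquad\delta(V;G)=\frac12\int_0^1\operatorname{tr}J(V_{(t)})\,dt.$$
The range $t<1/P_0$ contributes at most $\psi(I+2G/P_0)\le Cm$ to the first quantity. On the remaining range use (15) and Lemma 4.1, noting that $\mathbb E\|v^b\|^2\le N$. The extra noise $z'$ changes entropies by at most $Cm$. Since $\frac{49}{48}\cdot\frac{23}{24}<\frac{47}{48}$ and $C\sqrt{\log P_0}\le w\log P_0+C$, we obtain, in the original coordinates,
$$\mathbb E_\phi\,\delta(V+V_i+a_iX;G)\le\tfrac{47}{48}\,\delta(V;G)+cw\,mn\log P_0+Cm.$$
By the left inequality in (4), removing $a_iX$ raises the deficit by at most $I(X;O_i)$. This proves (12). ∎

**Remark.** By (4) and the Gaussian maximum entropy bound, every label satisfies
$$I(X;aX+V+z\mid a)\le I(X;L)+\mathbb E\,\delta(V;\Sigma_L^\circ)+Cm.$$
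Theorem 4.2 reverses this inequality, at the price of a factor of order $r$ and of $p$ independent summands. Neither $r$ nor $p$ depends on $n$.

## 5 Capacity of Interference Channels

Consider $m$ blocks of $n$ symbols on the channel
$$Y_j=\sum_{k=1}^Ka_{jk}X_k+z_j,\qquad j=1,\dots,K.$$
The inputs are independent of each other and of the gains, and $\mathbb E\|X_k\|^2\le mnP$. The gains are bounded, constant within each block, i.i.d. across blocks, and known to the receivers. For each $j$, the gains $a_{j1},\dots,a_{jK}$ are independent. Gains at different receivers may be dependent, as they are when each transmitter has one random carrier phase.

**Theorem 5.1.** Let $K\ge3$ and $P\ge2$, and suppose that all cross gains $a_{jk}$, $j\ne k$, are admissible. Then, for all $m$ and all input laws,
$$\frac1{mn}\sum_{j=1}^KI(X_j;Y_j\mid a)\le\exp\big(c\sqrt{\log K\log\log K}\big)\log P+C.$$
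By Fano's inequality, the sum capacity obeys the same bound.

*Proof.* We may assume that the inputs are finitely valued. Indeed, they can be approximated in $L^2$ without increasing their power, and entropy is continuous under such approximation after Gaussian smoothing [18].

Take $w=\min\{w_0,K^{-2}\}$, which fixes $r$ and $p$. Put
$$\Lambda=mn\log P,\qquad\ell=\Big\lceil\sqrt{\log K/\log2p}\,\Big\rceil,\qquad\rho=1+p\,(r+\log K)\,(2p)^{2\ell}.$$

*Step 1: a common ellipsoid.* Among block-diagonal matrices $G\succeq I$ that commute with $\mathrm i$, choose one that minimizes
$$\sum_kI(X_k;X_k+g_G)+\rho\,\psi(G).\tag{16}$$
The choice $I+\sum_k\Sigma^\circ(X_k)$ shows that the minimum is at most $\rho\Lambda+Cm$. Let $Z_k=X_k+g_G$, with independent noises for different $k$. Then
$$\sum_kI(X_k;Z_k)\le\rho\Lambda+Cm,\qquad\psi(G)\le\Lambda+Cm.$$
We have $\mathbb E\operatorname{Cov}(X_k|Z_k)\preceq G$, and the gains are bounded and commute with $G$. Hence, with a fresh $g_G$,
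$$I(X_k;a_{jk}X_k+g_G\mid Z_k,a)\le Cm.\tag{17}$$

Fix a receiver $j$. For $S\subseteq\{1,\dots,K\}\setminus\{j\}$, put $V_S=\sum_{k\in S}a_{jk}X_k$. Let $S$ contain each $k\neq j$ independently with probability $\alpha$, and define
$$\kappa(\alpha)=\mathbb E\,\delta(V_S;G),$$
where the deficit is computed for fixed $S$ and fixed gains. By (1), $\kappa$ is nonincreasing and at most $\Lambda+Cm$. By (4) and (17),
$$I(X_j;Y_j\mid a)\le I(X_j;Z_j)+\kappa(1)+Cm.\tag{18}$$
We will show that $\kappa(1)\le c\Lambda/K+Cm$.

*Step 2: replacing interferers by Gaussians.* Let $0<\alpha\le1/(2p)$. Choose $\alpha'\in[\alpha,2\alpha]$ with $-\kappa'(\alpha')\le\kappa(\alpha)/\alpha$. For $S$ of density $\alpha'$,
$$\begin{aligned}-\kappa'(\alpha')&=\sum_{k\ne j}\mathbb E\big[\delta(V_{S\setminus k};G)-\delta(V_{S\cup k};G)\big]\\&\ge\sum_{k\ne j}I(X_k;a_{jk}X_k+V_{S\setminus k}+z\mid Z_k,a,S)-Cm.\end{aligned}\tag{19}$$
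Here we used (4) conditionally on $Z_k$, together with (17) and the last claim of Lemma 2.2.

Choose disjoint sets $S_1,\dots,S_p$ by placing each $k\neq j$, independently, in $S_i$ with probability $\alpha'$. Build $V_i=V_{S_i}$ from independent copies of the inputs and gains, and put $V=\sum_iV_i$. Let $\Omega$ record these sets and the copied gains. Then $\mathbb E\,\delta(V;G)=\kappa(p\alpha')\ge\kappa(2p\alpha)$.

For each $k\ne j$, apply Theorem 4.2 conditionally on $(Z_k,\Omega)$ to $X_k,V_1,\dots,V_p$ and the gain $a_{jk}$. The labels $L_k$ can be selected measurably from a countable dense family of channels, at the cost of increasing $C$. Let $\Theta_k$ be the matrix $\Sigma^\circ$ of $X_k$ given $(Z_k,L_k,\Omega)$.

Deleting the copy of user $k$ from $V_i$ can only increase the information about $X_k$. So (19) and Jensen's inequality give
$$\sum_{k\ne j}I(X_k;L_k\mid Z_k,\Omega)\le rF,\qquad\sum_{k\ne j}\mathbb E\,\delta(V;\Theta_k)\le F,\tag{20}$$
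where
$$F=p\,\kappa(\alpha)/\alpha+cpKw\Lambda+Cm.$$

*Step 3: a few of these Gaussians fill $G$.* Fix $\Omega$ and put $\iota=\sum_{k\ne j}I(X_k;L_k|Z_k)$. The $\Theta_k$ are independent, and $\mathbb E\Theta_k\preceq2G$. Let $G_q$ be $I$ plus the sum of the $\Theta_k$ over an independent random subset of density $q$, and put
$$u(q)=\psi(G)-\mathbb E\psi(G_q).$$
By concavity,
$$\mathbb E\big[\psi(G+G_q)-\psi(G_q)\big]\le u(q)+Cm.\tag{21}$$

Let $G'$ be an independent copy of $G_q$. The increment $\psi(M+\Theta_k)-\psi(M)$ decreases as $M$ increases. This fact and the Gaussian maximum entropy bound give
$$\begin{aligned}-u'(q)&\ge\sum_{k\ne j}\mathbb E\big[\psi(G'+\Theta_k)-\psi(G')\big]\\&\ge\sum_{k\ne j}I(X_k;X_k+g_{G'}\mid Z_k,L_k,G')\\&\ge\sum_{k\ne j}\big[I(X_k;X_k+g_{G'}\mid G')-I(X_k;Z_k)\big]-\iota.\end{aligned}$$
If the term $k=j$ were included, the last sum would be at least $\rho\,u(q)$, because $G$ minimizes (16). That term is at most $I(X_j;X_j+g_{G'}\mid Z_j,G')$, which is at most $u(q)+Cm$ by (21). Hence
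$$-u'(q)\ge(\rho-1)u(q)-\iota-Cm.$$
Since $u(0)=\psi(G)$, at $q=\log K/(\rho-1)<1$ we obtain
$$u(q)\le\frac\Lambda K+\frac{\iota}{\rho-1}+Cm.$$
Finally, (2), (3) and (21) give
$$\delta(V;G)\le q\sum_{k\ne j}\mathbb E\,\delta(V;\Theta_k)+u(q)+Cm.$$

*Step 4: iteration.* Average over $\Omega$ and use (20). For $(2p)^{-\ell}\le\alpha\le(2p)^{-1}$, the choice of $\rho$ and $w$ yields
$$\kappa(2p\alpha)\le\frac{r+\log K}{\rho-1}F+\frac\Lambda K+Cm\le(2p)^{-\ell}\kappa(\alpha)+\frac{c\Lambda}K+Cm.$$
Apply this $\ell$ times, starting from $\alpha=(2p)^{-\ell}$. As $(2p)^{\ell^2}\ge K$, we get $\kappa(1)\le c\Lambda/K+Cm$.

Summing (18) over $j$ now gives the bound $(\rho+c)\Lambda+Cm$. Since $p\le c\log K$ and $r\le c\log^3K$, we have $\log(\rho+c)\le c\sqrt{\log K\log\log K}$. ∎

Call an input *blockwise circular* if its law is unchanged when its blocks are multiplied by arbitrary, separate phase factors. Examples are sequences of independent circular vectors, as in [2], and the blockwise circular analog of any code.

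**Corollary 5.2.** Consider a constant complex interference channel with nonzero cross gains. For every block length $n$, all independent blockwise circular inputs satisfy
$$\frac1{mn}\sum_jI(X_j;Y_j)\le\exp\big(c\sqrt{\log K\log\log K}\big)\log P+C.$$

*Proof.* Multiplying the cross gains by independent uniform phase factors in each block does not change the law of $(X_j,Y_j)$. Revealing these phases does not decrease $I(X_j;Y_j)$. Theorem 5.1 then applies. ∎

**Remarks.** Theorem 5.1 allows the direct gains and all magnitudes to be known exactly, and the cross phases to be known within any fixed positive tolerance. It also covers independent bounded gains with densities in the complex plane, which is finite-precision channel knowledge with an arbitrary common coherence time.

The multiplexing bound is uniform in $n$ and in the laws of the gains, but the additive constant $C$ is not. In particular, the theorem does not cover an unknown phase that stays fixed over an entire codeword of unbounded length.

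## 6 Conclusion

Circular inputs are optimal on a single link with circular noise. On a generic constant interference channel, they reduce the multiplexing gain from $K/2$ to $K^{o(1)}$, whatever their distribution. Any fixed continuous uncertainty in the cross phases has the same effect, for every finite coherence time. Alignment gains polynomial in the number of users therefore require non-circular signals. Time sharing achieves one degree of freedom, and whether this is optimal remains open.
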